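# Screening many groups with maximum tests: the worst-case false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large studies often test each of $m$ groups of variables by its largest $z$-statistic and pass the exact $p$-values of these tests to the Benjamini–Hochberg procedure. For nonnegatively correlated statistics, the procedure is known to keep its level when each group has one member. What happens when a group has up to $n$ members? We determine the worst-case false discovery rate, up to constant factors, jointly in $m$ and $n$. If $n$ is a power of $m$, the nominal level can be exceeded by a factor of order $\sqrt{\log m}$, and by no more. The harmonic correction of Benjamini and Yekutieli can then be replaced by a multiple of its square root. The full correction is needed only for groups whose size is exponential in a power of $m$.

**Key words:** multiple testing; false discovery rate; maximum test; positive dependence; Ehrhard's inequality.

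**JEL classifications:** C12; C46.

## 1 Introduction

Many testing problems have two layers. The units of interest are regions, genes or time series, and within each unit the signal may sit at one of many positions. The analyst scans each unit, corrects for the scan, and then corrects for the number of units. Each correction is well understood when used alone. Do their guarantees survive when one is applied after the other? If not, how much is lost? We answer these questions for one-sided tests based on nonnegatively correlated normal statistics, the standard example of positive dependence.

Let $G_1,\dots,G_m$ be groups of at most $n$ statistics each. Group $i$ is tested by its largest statistic, and the $p$-value $P_i$ is computed from the exact null distribution of this maximum, as in Dunnett (1955) and Westfall and Young (1993). The procedure of Benjamini and Hochberg (1995), abbreviated BH, is then applied to $P_1,\dots,P_m$ at level $q$. Write $\mathrm{FDR}^*(m,n,q)$ for the supremum of its false discovery rate (FDR) over all such problems. Our main result is that
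$$\mathrm{FDR}^*(m,n,q)\asymp\min\{1,\;q\,\Lambda(m,n)\}\tag{1.1}$$
for all $m,n\ge2$ and all levels $q\le1/2$ that are at most polynomially small in $\min\{m,n\}$. Here
$$\Lambda(m,n)=\begin{cases}\min\Big\{\log n,\ \sqrt{\log n}\,\log\dfrac{e\log m}{\log n}\Big\}&\text{if } n\le m,\\[3mm] \min\Big\{\log m,\ \sqrt{\log m\,\log\dfrac{e\log n}{\log m}}\Big\}&\text{if } n\ge m.\end{cases}\tag{1.2}$$
The most relevant special case can be put as follows.

> *If the group size is a power of the number of groups, then dividing the level by a multiple of $\sqrt{\log m}$ is sufficient for FDR control, and no correction of smaller order is.*

The closest earlier result is due to Benjamini and Yekutieli (2001). They prove that the FDR is at most $q$ under positive regression dependence, which covers our problem for $n=1$. They also prove the bound $q\sum_{j\le m}1/j$ under arbitrary dependence, where it is sharp (Hommel, 1983; Guo and Rao, 2008). For groups, Benjamini and Heller (2008), Ramdas et al. (2019) and Bogomolov (2023) obtain FDR control under positive dependence for certain combination $p$-values, notably that of Simes. These combinations do not use the correlations within a group, so they can be very conservative for a fine scan. Recent work on general Gaussian dependence, such as Wei (2026) and Zhang (2026), concerns one statistic per hypothesis. For exactly calibrated maxima, we know of no published general guarantee that improves on the harmonic bound. Formula (1.1) gives the optimal one.

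Our upper bound rests on changing the strength of a drift of the type introduced by Föllmer (1985). Perturbing such a drift by a multiple of itself is an idea of Eldan and Lee (2018) and Lehec (2016). We make the strength a random variable, which decomposes the Gaussian measure into straight lines along which all statistics increase. The lower bound adapts Hommel's device of making blocks of $p$-values small at the same time.

Section 2 specifies the model, and Section 3 describes the procedure and its properties. Section 4 explains the least favourable designs. The formal results are stated and proved in the Appendix, using four estimates that are established in the Supplementary Material.

## 2 Model setting

We observe $X=(X_1,\dots,X_d)$ and are given nonempty sets $G_1,\dots,G_m\subseteq\{1,\dots,d\}$. The hypotheses are
$$H_i:\ \mathbb E X_j\le0\ \text{ for all } j\in G_i,\qquad 1\le i\le m,$$
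and $m_0$ of them are true. We work under two conditions.

**(C1)** $X\sim N(\mu,\Sigma)$, where $\Sigma$ is a correlation matrix with nonnegative entries.

**(C2)** Each group has at most $n$ members, and the correlations within each group are known.

The mean $\mu$ and the dimension $d$ are arbitrary. The matrix $\Sigma$ may be singular, the groups may overlap, and the correlations between groups need not be known. Condition (C1) holds, for instance, if the $X_j$ are standardized sums of independent normal observations over windows of various locations and lengths.

## 3 The screening procedure

### 3.1 Construction of the $p$-values

Define
$$p_i(t)=\mathbb P\Big(\max_{j\in G_i}(X_j-\mu_j)\ge t\Big),\qquad P_i=p_i\Big(\max_{j\in G_i}X_j\Big).$$
By (C2), the function $p_i$ is known. The variable $P_i$ is uniformly distributed if all means in $G_i$ vanish, and it is stochastically larger elsewhere in $H_i$.

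### 3.2 Construction of the procedure

Let $P_{(1)}\le\dots\le P_{(m)}$ be the ordered $p$-values and put $R=\max\{r:P_{(r)}\le qr/m\}$, with $R=0$ if there is no such $r$. BH rejects the hypotheses with the $R$ smallest $p$-values. Its false discovery rate is
$$\mathrm{FDR}=\mathbb E\bigg[\frac{\#\{i:H_i\text{ is true and rejected}\}}{\max\{R,1\}}\bigg].$$
The quantity $\mathrm{FDR}^*(m,n,q)$ is the supremum of this expectation over all models satisfying (C1) and (C2).

### 3.3 Formal properties of the procedure

Theorem A.1 gives the precise form of (1.1). The table lists the resulting orders as $m\to\infty$, with $a>0$ fixed.

| Group size $n$ | Order of $\Lambda(m,n)$ |
|---|---|
| $(\log m)^a$ | $\log\log m$ |
| $\exp\{(\log m)^a\}$, $a<1$ | $(\log m)^{a/2}\log\log m$ |
| $m^a$ | $\sqrt{\log m}$ |
| $\exp\{(\log m)^a\}$, $a>1$ | $\sqrt{\log m\,\log\log m}$ |
| $\exp(m^a)$ or larger | $\log m$ |

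The lower bounds hold already when all hypotheses are true. In that case the FDR is the rejection probability of the Simes test. Hence (1.1) also gives the worst-case size of the Simes test applied to $P_1,\dots,P_m$.

### 3.4 Implementation of the correction

To guarantee $\mathrm{FDR}\le\alpha$, one evaluates the functions $p_i$, for example by simulation, and runs BH at level $c\alpha/\Lambda(m,n)$. By Corollary A.1, this level is the largest valid one up to a constant. We have not optimized the constants, so the results identify the order of the correction rather than its best numerical value. They do not cover two-sided tests or negative correlations. Section S.2 gives an upper bound for maxima with scale-dependent weights.

## 4 Least favourable designs

The following informal account may help in reading the lower bound.

Take each group to be a union of $J$ independent components, each consisting of equicorrelated statistics. Choose their sizes and correlations so that, at $J$ different thresholds, a different component accounts for a constant share of the tail of the group maximum. Now let the $k$-th component be shared by exactly as many groups as BH needs in order to reject at the $k$-th threshold. Each threshold then contributes a constant multiple of $q$ to the error, for a total of order $qJ$.

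The question is therefore how often the dominant component can change between the $p$-values $q$ and $q/m$. Equicorrelated components allow a number of changes of order $\Lambda(m,n)$. The upper bound shows that no other mechanism produces a larger error.

## A Appendix

We write $L=\log n$ and $M=m/q$. The letters $c$ and $C$ denote positive constants whose values may change. They are absolute in the upper bound, and they may depend on the parameter $A$ below in the lower bound.

Let $\varphi$ and $\bar\Phi=1-\Phi$ be the standard normal density and tail, and put $\eta=\varphi/\bar\Phi$. We use the following standard facts without further mention. The function $\bar\Phi$ is log-concave, while $\log\bar\Phi(x)+x^2/2$ is convex and decreasing. For $x>0$, the ratio $\eta(x)/x$ is decreasing and $x\le\eta(x)\le x+\min\{1,1/x\}$.

**Theorem A.1.** *Let $m,n\ge2$ and $0<q\le1/2$.*

*(i) Every model satisfying (C1) and (C2) has*
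$$\mathrm{FDR}\le C\,q\,\frac{m_0}{m}\,\Lambda(m/q,n).$$

*(ii) Let $A\ge1$ and $q\ge\min\{m,n\}^{-A}$. Then*
$$1-\exp\{-c_A\,q\,\Lambda(m,n)\}\le\mathrm{FDR}^*(m,n,q)\le C_A\,q\,\Lambda(m,n),$$
*where $c_A,C_A>0$ depend only on $A$. The lower bound remains true if the supremum is restricted to $\mu=0$, disjoint groups and nonsingular $\Sigma$.*

In (i), formula (1.2) is used with a real first argument. The ratio $\Lambda(x,n)/\log x$ is nonincreasing in $x$, so that
$$\Lambda(m/q,n)\le\frac{\log(m/q)}{\log m}\,\Lambda(m,n).\tag{A.1}$$
The upper bound in (ii) therefore follows from (i). The theorem also determines the optimal correction.

**Corollary A.1.** *Let $m,n\ge2$, $A\ge1$ and $\min\{m,n\}^{-A}\le\alpha\le1/2$. Then*
$$\sup\{q\le1/2:\mathrm{FDR}^*(m,n,q)\le\alpha\}\asymp\frac{\alpha}{\Lambda(m,n)},$$
*with constants depending only on $A$.*

**Proof of Theorem A.1.** Steps 1–3 prove (i), and Steps 4–6 prove the lower bound in (ii).

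*Step 1.* We first reduce the problem to a single group. Write $X_j=\mu_j+\langle u_j,g\rangle$, where $g$ is standard normal in $\mathbb R^d$ and the $u_j$ are unit vectors with nonnegative inner products. Fix a true hypothesis $H_i$ and set
$$T(x)=\max_{j\in G_i}\langle u_j,x\rangle,\qquad p=p_i,\qquad \ell=-\log p.$$
Let $\mathcal C$ be the convex cone generated by $\{u_j:j\in G_i\}$. By Lemma S.1, there are unique $t_0<t_+$ with $p(t_0)=1/2$ and $p(t_+)=1/M$. Since $\bar\Phi\le p\le n\bar\Phi$,
$$0\le t_0\le\sqrt{2L},\qquad t_+\le\sqrt{2(L+\log M)}.\tag{A.2}$$

Let $R_i$ be the number of BH rejections after $P_i$ is replaced by $0$. By the usual leave-one-out identity, $H_i$ is rejected exactly when $P_i\le qR_i/m$, and in that case $R=R_i$. Define $\tau(g)\in[t_0,t_+]$ by $p(\tau(g))=qR_i/m$. Adding an element of $\mathcal C$ to $g$ cannot decrease any $X_j$, so it cannot decrease $R_i$. Thus
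$$\tau(x+y)\le\tau(x)\qquad\text{for all }x\in\mathbb R^d,\ y\in\mathcal C.\tag{A.3}$$

For an interval $\mathcal J$, put
$$I(\mathcal J)=\mathbb E\bigg[\frac{\mathbf 1\{T(g)\ge\tau(g),\ \tau(g)\in\mathcal J\}}{p(\tau(g))}\bigg].$$
As $\mu_j\le0$ on $G_i$, rejection of $H_i$ implies $T(g)\ge\tau(g)$. So $H_i$ contributes at most $(q/m)\,I([t_0,t_+])$ to the FDR, and it suffices to prove that
$$I([t_0,t_+])\le C\Lambda(M,n).\tag{A.4}$$

*Step 2.* We use four estimates, all proved in Section S.1. The first two are elementary:
$$I([t_1,t_2])\le1+\ell(t_2)-\ell(t_1)\qquad\text{for } t_0\le t_1\le t_2,\tag{A.5}$$
$$I([t_0,t_+])\le1+L.\tag{A.6}$$
The other two supply the square roots. For every $s>0$,
$$I([t_0+s,t_0+2s])\le C\sqrt{1+\ell(t_0+2s)-\ell(t_0+s/2)}.\tag{A.7}$$
Moreover, there is an absolute constant $C_1\ge4$ such that
$$I([t_1,2t_1])\le C\sqrt L\qquad\text{whenever } C_1\sqrt L\le t_1\le2\sqrt n.\tag{A.8}$$

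*Step 3.* We now add up these estimates. Let $t^*=\min\{t_+,C_1\sqrt L\}$ and $L_*=\min\{\log M,L\}$, so that $\ell(t^*)\le CL_*$. Put
$$s_k=2^{-k}(t^*-t_0),\qquad\Delta_k=\ell(t_0+s_{k-1})-\ell(t_0+s_{k+1}).$$
By Lemma S.1, $\ell$ has slope at most $C\sqrt L$ on $[t_0,t^*]$. Hence
$$\Delta_k\le C2^{-k}L\quad(k\ge1),\qquad\sum_{k\ge1}\Delta_k\le CL_*.$$

Let $K$ and $K_0$ be the smallest integers with $2^K\ge2L$ and $2^{K_0}\ge2L/L_*$. By (A.5), $I([t_0,t_0+s_K])\le C$. Apply (A.7) with $s=s_k$ for $1\le k\le K$. For $k\le K_0$ use the Cauchy–Schwarz inequality, and for $K_0<k\le K$ use $1+\Delta_k\le C2^{-k}L$. This gives
$$I([t_0,t^*])\le C\big(K_0+\sqrt{K_0L_*}\big).$$
By (A.5), the left-hand side is also at most $CL_*$, which we use when $K_0>L_*$. In both cases,
$$I([t_0,t^*])\le C\min\Big\{L_*,\sqrt{L_*\log(eL/L_*)}\Big\}.\tag{A.9}$$

There are three cases.

- If $n\ge M$, then $t^*=t_+$ by (A.2), and (A.9) is (A.4).
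- If $n<M\le e^n$, then (A.9) is at most $C\sqrt L$ and $t_+\le2\sqrt n$. When $t^*<t_+$, the interval $[t^*,t_+]$ is covered by at most $C\log(e\log M/L)$ intervals of the form (A.8). Together with (A.6), this gives (A.4).
- If $M>e^n$, then $\Lambda(M,n)\ge cL$, and (A.6) gives (A.4).

This proves (i).

*Step 4.* We next give a general construction for the lower bound. A *component* of size $n_k$ with parameter $\varepsilon_k\in(0,1)$ is a family
$$\sigma_kZ+\varepsilon_k\xi_j,\qquad1\le j\le n_k,\qquad\sigma_k^2+\varepsilon_k^2=1,$$
where $Z$ and the $\xi_j$ are independent standard normal variables. Let $\pi_k(t)$ be the probability that its maximum is at least $t$. Suppose we have $J$ components of total size at most $n$, and put $p=1-\prod_l(1-\pi_l)$. Suppose also that there are thresholds $t_1,\dots,t_J$ with
$$\frac qm\le p(t_k)\le q,\qquad\sum_{l=1}^J\pi_l(t_k)\le C_0\,\pi_k(t_k)\qquad(1\le k\le J).\tag{A.10}$$
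We claim that then
$$\mathrm{FDR}^*(m,n,q)\ge1-\exp\{-qJ/(4C_0)\}.\tag{A.11}$$

Let $b_k=\lceil mp(t_k)/q\rceil\le m$. For each $k$, divide the $m$ groups into $\lfloor m/b_k\rfloor$ full blocks of $b_k$ groups and at most one smaller block. Give each block its own copy of component $k$, shared by the groups in that block, and take all copies independent. Then $\mu=0$, (C1) and (C2) hold, and $p_i=p$ for every $i$.

If the copy belonging to a full block has maximum above $t_k$, then $b_k$ of the $p$-values are strictly below $p(t_k)\le qb_k/m$, so BH rejects. These events are independent. Since $\lfloor m/b_k\rfloor\ge q/(4p(t_k))$, their probabilities sum to at least $qJ/(4C_0)$. All hypotheses are true, so (A.11) follows.

To obtain disjoint groups and a nonsingular $\Sigma$, replace each occurrence of a statistic $X_j$ in a group by $(1-\epsilon^2)^{1/2}X_j$ plus $\epsilon$ times a new standard normal variable. As $\epsilon\to0$, the $p$-values converge almost surely. The inequalities that triggered the rejections were strict, so (A.11) also holds for the restricted supremum.

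It remains to achieve (A.10) with $C_0\le C$ and $J\ge c\Lambda(m,n)$. We may assume that $\min\{m,n\}$ exceeds a large constant depending on $A$. Otherwise $\Lambda(m,n)\le C$, and independent groups of size one already give $\mathrm{FDR}=q$.

*Step 5.* Suppose that $n\le m$. Let $\nu=\lfloor L/12\rfloor$, and for $1\le k\le\nu$ define
$$n_k=2^{\nu+k},\qquad\bar\Phi(a_k)=\frac1{n_k},\qquad t_k=\big(2\log(1/q)+L/2\big)^{1/2}(1+\nu^{-1/2})^{k-1},\qquad\varepsilon_k=\frac{a_k}{t_k}.$$
Since $\nu$ is large, $\nu\le a_k^2\le3\nu\le t_1^2/2$. Let $J$ be the largest integer with $J\le\nu/8$ and $t_J^2\le2\log(1/q)+\log m$. From $\log(1/q)\le AL$ we get
$$\frac{2\log(1/q)+\log m}{t_1^2}\ge1+\frac{\log m}{(4A+1)L},$$
and hence $J\ge c\Lambda(m,n)$. The total size is at most $2^{2\nu+1}\le n^{1/4}$. For $k\le J$ it follows that $p(t_k)\le n^{1/4}\bar\Phi(t_1)\le q$ and $p(t_k)\ge\bar\Phi(t_J)\ge q/m$.

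We verify the second part of (A.10). In component $l$, write $W=\sigma_lZ+\varepsilon_l\xi_1$ and $r_l(t)=n_l\,\mathbb P(W\ge t,\ \xi_1\ge a_l)$. Then
$$e^{-1}r_l(t)\le\pi_l(t)\le2r_l(t).\tag{A.12}$$
For the left inequality, restrict to the event that exactly one $\xi_j$ is at least $a_l$, and use $(1-1/n_l)^{n_l-1}\ge e^{-1}$. For the right one, use $\pi_l(t)\le\mathbb P(\sigma_lZ+\varepsilon_la_l\ge t)+r_l(t)$. The first term is at most $r_l(t)$ because $n_l\mathbb P(\xi_1\ge a_l)=1$.

Given $W$, the variable $\xi_1$ is normal with mean $\varepsilon_lW$ and variance $\sigma_l^2$. As $\varepsilon_kt_k=a_k$, (A.12) yields
$$\pi_k(t_k)\ge n_k\bar\Phi(t_k)/(2e).$$
The union bound gives $\sum_{l\le k}\pi_l(t_k)\le2n_k\bar\Phi(t_k)$. For $l=k+j$ with $j\ge1$, put
$$\theta=a_l-\varepsilon_lt_k=a_l(1-t_k/t_l)\ge\tfrac12\min\{j,\sqrt\nu\}.$$
Given $W\ge t_k$, the excess $W-t_k$ is stochastically smaller than an exponential variable with rate $t_k$. Also $\theta\varepsilon_l/t_k\le a_l^2/t_1^2\le1/2$. Therefore
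$$\mathbb P(\xi_1\ge a_l\mid W\ge t_k)\le\mathbb E\big[e^{\theta(\xi_1-a_l)}\mid W\ge t_k\big]\le2e^{-\theta^2/2}.$$
By (A.12),
$$\sum_{l>k}\pi_l(t_k)\le4n_k\bar\Phi(t_k)\sum_{1\le j\le\nu/8}2^je^{-\min\{j^2,\nu\}/8}\le Cn_k\bar\Phi(t_k).$$
This establishes (A.10).

*Step 6.* Suppose that $n\ge m$, and write $L_m=\log m$. If $L/L_m$ is bounded by a constant, the claim follows from Step 5 with groups of size at most $m$. So assume that $L/L_m$ exceeds a large constant. Put
$$\Gamma=\min\{L_m,\tfrac14\log(L/L_m)\},\qquad J=\big\lceil\sqrt{L_m\Gamma}\big\rceil,\qquad\delta=\Gamma/J\le1.$$
Then $J\ge c\Lambda(m,n)$. Let $z_k=z_0+kw$, where $z_0$ and $w$ are determined by $\bar\Phi(z_0)=q/\sqrt m$ and $\bar\Phi(z_J)=2q/m$. Since $q\ge m^{-A}$, the numbers $z_0$, $z_J$ and $z_J-z_0$ are all of order $\sqrt{L_m}$. In particular, $z_0w\delta\ge c$.

For $1\le k\le J$, define
$$\sigma_k=\tfrac12e^{-(J-k)\delta},\qquad t_k=\tfrac12\sqrt L+w\sum_{r=1}^{k-1}\sqrt{\sigma_r\sigma_{r+1}},$$
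$$a_k=\frac{t_k-\sigma_kz_k}{\varepsilon_k},\qquad n_k=\big\lceil1/\bar\Phi(a_k)\big\rceil.$$
As $L/L_m$ is large and $\sigma_k\ge\frac12(L_m/L)^{1/4}$, we have
$$\tfrac14\sqrt L\le a_k\le\sqrt L,\qquad\eta(z_J)/\sigma_k\le a_k/2.$$
The total size is at most $2J/\bar\Phi(\sqrt L)\le n$.

Let $\xi^*=\max_{j\le n_l}\xi_j$ and $\zeta_l(t)=z_l+(t-t_l)/\sigma_l$. Then
$$\pi_l(t)=\mathbb E\,\bar\Phi\big(\zeta_l(t)-\varepsilon_l(\xi^*-a_l)/\sigma_l\big).$$
We have $\mathbb P(\xi^*\ge a_l)\ge1/2$, and $\mathbb P(\xi^*\ge a_l+x)\le2e^{-a_lx}$ for $x\ge0$. The first fact gives $\pi_k(t_k)\ge\bar\Phi(z_k)/2\ge q/m$.

The ratio $\sqrt{\sigma_r\sigma_{r+1}}/\sigma_l$ is at least $e^{\delta/2}$ for $r\ge l$ and at most $e^{-\delta/2}$ for $r<l$. Consequently,
$$\zeta_l(t_k)\ge z_k+|k-l|\,w\delta/4.$$
Bounding $\log\bar\Phi$ by its tangent at $z_k$, we obtain
$$\pi_l(t_k)\le\bar\Phi(z_k)\,e^{-z_0w\delta|k-l|/4}\;\mathbb E\,e^{\eta(z_k)(\xi^*-a_l)_+/\sigma_l}\le3\bar\Phi(z_k)\,e^{-c|k-l|}.$$
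Thus $p(t_k)\le\sum_l\pi_l(t_k)\le C\bar\Phi(z_k)\le q$, and (A.10) holds. ∎

**Proof of Corollary A.1.** Take $q=\gamma\alpha/\Lambda(m,n)$ with $0<\gamma\le\log2$. By Theorem A.1(i) and (A.1), the FDR is at most $C\gamma\alpha\{A+2+2\log(1/\gamma)\}$. This is at most $\alpha$ for small $\gamma$.

Conversely, suppose that $\mathrm{FDR}^*(m,n,q)\le\alpha$. If $q<\min\{m,n\}^{-A-1}$, then $q\le\alpha/\Lambda(m,n)$. Otherwise, Theorem A.1(ii) gives $c_{A+1}\,q\,\Lambda(m,n)\le-\log(1-\alpha)\le2\alpha$. ∎

## S Supplementary Material

### S.1 Technical details

We keep the notation of Step 1. Repeated vectors may be deleted from $G_i$, so we assume that the $u_j$ with $j\in G_i$ are distinct. All indices $j$ and $k$ below range over $G_i$. Put $z=\bar\Phi^{-1}\circ p$ and $h=\ell'=z'\,\eta(z)$, where derivatives are taken from the right.

We need the inequality of Ehrhard (1983): if $\gamma_d$ is the standard Gaussian measure, $K$ and $K'$ are convex sets with measures in $(0,1)$, and $0\le\theta\le1$, then
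$$\Phi^{-1}\big(\gamma_d(\theta K+(1-\theta)K')\big)\ge\theta\,\Phi^{-1}(\gamma_d(K))+(1-\theta)\,\Phi^{-1}(\gamma_d(K')).$$

**Lemma S.1.**

*(a) The function $n_{\rm eff}=p/\bar\Phi$ is continuous and nondecreasing, with values in $[1,n]$.*

*(b) On $\{p<1\}$, the function $z$ is concave and $z'\ge1$. For $t\ge t_0$, we have $z(t)\le t$ and $z(t)\le h(t)\le\eta(t)$.*

*(c) If $t\ge2\sqrt L$, then $z(t)\ge t-2L/t$.*

*(d) If $t_1\ge t_0$ and $\kappa\ge z'(t_1)^2$, then $\log p(t)+\kappa t^2/2$ is convex on $[t_1,\infty)$.*

**Proof of Lemma S.1.** (a) We split according to the maximizing index, as in Chernozhukov et al. (2015). The vector $y_j=g-\langle u_j,g\rangle u_j$ is independent of $\langle u_j,g\rangle$. Index $j$ attains the maximum if and only if
$$\langle u_j,g\rangle\ge S_j:=\max_{k\ne j}\frac{\langle u_k,y_j\rangle}{1-\langle u_k,u_j\rangle},$$
where an empty maximum is $-\infty$. Ties have probability zero. Hence
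$$n_{\rm eff}(t)=\sum_j\mathbb E\,w_j(t),\qquad w_j(t)=\frac{\bar\Phi(\max\{t,S_j\})}{\bar\Phi(t)}.\tag{S.1}$$
Each $w_j$ is continuous, nondecreasing and at most one, and clearly $p\ge\bar\Phi$.

(b) Concavity follows from Ehrhard's inequality applied to the sublevel sets of the convex function $T$. By (a), $z(t)\le t$ and $z(t)/t\to1$ as $t\to\infty$. So $z'\ge1$, and therefore $h\ge\eta(z)\ge z$. The bound $h\le\eta$ restates the monotonicity of $n_{\rm eff}$.

(c) With $x=2L/t\le t/2$, we have $\bar\Phi(t-x)\ge e^{tx-x^2/2}\bar\Phi(t)\ge n\bar\Phi(t)\ge p(t)$.

(d) The function $\log\bar\Phi(z(t))+z(t)^2/2$ is convex, being a convex decreasing function of a concave one. The remaining term $\{\kappa t^2-z(t)^2\}/2$ has distributional second derivative $\kappa-(z')^2-zz''\ge0$. ∎

**Proof of (A.5).** For $\tau\in\mathcal J=[t_1,t_2]$, write $1/p(\tau)=1/p(t_1)+\int_{t_1}^\tau p(t)^{-1}d\ell(t)$. For any event $F$, possibly on a larger probability space, Fubini's theorem gives
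$$\mathbb E\bigg[\frac{\mathbf 1\{T\ge\tau,\ \tau\in\mathcal J\}\,\mathbf 1_F}{p(\tau)}\bigg]\le\big(1+\ell(t_2)-\ell(t_1)\big)\sup_{t\in\mathcal J}\frac{\mathbb P(\{T\ge t\}\cap F)}{p(t)}.\tag{S.2}$$
Take $F$ to be the whole space. ∎

**Proof of (A.6).** Fix $j$ and $y_j$, and consider the set of $x\ge S_j$ with $x\ge\tau(y_j+xu_j)$. Let $x_0$ belong to this set and put $t=\tau(y_j+x_0u_j)$. By (A.3), the integral of $\varphi(x)/p(\tau(y_j+xu_j))$ over $x\ge x_0$ is at most
$$\frac{\bar\Phi(x_0)}{p(t)}\le\frac{w_j(t)}{n_{\rm eff}(t)}\le\frac{w_j(t_+)}{n_{\rm eff}(t_+)}+\int_{t_0}^{t_+}\frac{w_j(s)}{n_{\rm eff}(s)^2}\,dn_{\rm eff}(s).$$
The last inequality uses that $w_j$ is nondecreasing. The bound does not depend on $x_0$, so it applies to the integral over the whole set. Taking expectations, summing over $j$ and using (S.1), we get
$$I([t_0,t_+])\le1+\log\frac{n_{\rm eff}(t_+)}{n_{\rm eff}(t_0)}\le1+L.\qquad∎$$

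The remaining two estimates come from a common lemma. Let $(Y_r)_{0\le r\le1}$ be a standard Brownian motion in $\mathbb R^d$ under $\mathbb P$. Let $v$ be a bounded, progressively measurable process with values in $\mathcal C$, and put
$$U=\int_0^1v_r\,dr,\qquad\mathcal E=\int_0^1|v_r|^2dr,\qquad N=\int_0^1\langle v_r,dY_r\rangle.$$
For $\lambda\in\mathbb R$, define $d\mathbb P_\lambda=\exp(-\lambda N-\lambda^2\mathcal E/2)\,d\mathbb P$. By Girsanov's theorem, $B_r=Y_r+\lambda\int_0^rv$ is a Brownian motion under $\mathbb P_\lambda$. In particular, $g_\lambda=Y_1+\lambda U$ is standard normal under $\mathbb P_\lambda$.

For $\kappa>0$, let $\mathcal G_\lambda$ be the event that some $j$ satisfies
$$\langle u_j,g_\lambda\rangle=T(g_\lambda)\qquad\text{and}\qquad\langle u_j,U\rangle\ge\sqrt{(1+\mathcal E)/\kappa}.\tag{S.3}$$

**Lemma S.2.** *Let $\mathcal J=[t_1,t_2]$ with $t_1\ge t_0$ and $D=t_2-t_1>0$, and let $\kappa\ge z'(t_1)^2$. Suppose that*
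$$\mathbb P_\lambda\big(\{T(g_\lambda)\ge t\}\cap\mathcal G_\lambda^c\big)\le\frac{p(t)}{1+\ell(t_2)-\ell(t_1)}\qquad\text{for all }t\in\mathcal J,\ \lambda\in[1,2].\tag{S.4}$$
*Then*
$$I(\mathcal J)\le C\Big(1+\sqrt{D\{\kappa D+h(t_1)-h(t_2)\}}\Big).$$

**Proof of Lemma S.2.** By Lemma S.1(d), the function $\chi(t)=\log p(t)+\kappa t^2/2$ is convex. Its slope increases by $V=\kappa D+h(t_1)-h(t_2)$ over $\mathcal J$. Let $k_0=\max\{1,\lceil\sqrt{DV}\rceil\}$. Cut $\mathcal J$ into at most $2k_0$ intervals of length at most $D/k_0$, inside each of which the slope of $\chi$ varies by at most $V/k_0$. On each piece, $\chi$ lies at most $1$ below its chord.

Fix a piece $[t',t'']$ and a sample point, so that $Y_1$, $U$, $\mathcal E$ and $N$ are fixed. Consider the measure
$$\rho(d\lambda)=\varphi(\lambda)\exp(-\lambda N-\lambda^2\mathcal E/2)\,d\lambda$$
on the real line, and put $\Psi(t)=\rho\{\lambda:T(g_\lambda)\ge t\}$. Since $\rho$ is a multiple of a normal law with variance $1/(1+\mathcal E)$, the function $\log\rho[\lambda,\infty)+(1+\mathcal E)\lambda^2/2$ is convex.

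Let $\mathcal A$ be the set of $\lambda$ for which $\mathcal G_\lambda$ holds, $\tau(g_\lambda)\in[t',t'']$ and $T(g_\lambda)\ge\tau(g_\lambda)$. We show that
$$\int_{\mathcal A}\frac{\rho(d\lambda)}{p(\tau(g_\lambda))}\le e\bigg\{\frac{\Psi(t')}{p(t')}+\frac{\Psi(t'')}{p(t'')}\bigg\}.\tag{S.5}$$

Take $\lambda_0\in\mathcal A$. Let $j$ satisfy (S.3) at $\lambda_0$, and put $\bar t=\tau(g_{\lambda_0})$ and $\omega=\langle u_j,U\rangle>0$. For every $\lambda$,
$$T(g_\lambda)\ge\langle u_j,g_\lambda\rangle\ge\bar t+(\lambda-\lambda_0)\omega.$$
Hence $\Psi(t)\ge\widetilde\Psi(t):=\rho[\lambda_0+(t-\bar t)/\omega,\infty)$ for all $t$.

By (S.3), $\log\widetilde\Psi(t)+\kappa t^2/2$ is convex. Subtracting $\chi$, which is within $1$ of its chord, shows that $\log(\widetilde\Psi/p)$ at $\bar t$ exceeds its larger endpoint value by at most $1$. So $\widetilde\Psi(\bar t)/p(\bar t)$ is bounded by the right-hand side of (S.5).

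Since $U\in\mathcal C$, (A.3) gives $\tau(g_\lambda)\le\bar t$ for $\lambda\ge\lambda_0$. The integral over $\mathcal A\cap[\lambda_0,\infty)$ is therefore at most $\widetilde\Psi(\bar t)/p(\bar t)$. As $\lambda_0\in\mathcal A$ was arbitrary, (S.5) follows.

We now take expectations under $\mathbb P$. Because
$$\mathbb E\,\Psi(t)=\int\varphi(\lambda)\,\mathbb P_\lambda(T(g_\lambda)\ge t)\,d\lambda=p(t),$$
summing (S.5) over the pieces yields
$$\int_1^2\varphi(\lambda)\,\mathbb E_\lambda\bigg[\frac{\mathbf 1\{T(g_\lambda)\ge\tau(g_\lambda),\ \tau(g_\lambda)\in\mathcal J\}\,\mathbf 1_{\mathcal G_\lambda}}{p(\tau(g_\lambda))}\bigg]d\lambda\le4ek_0.$$
By (S.2) and (S.4), the inner expectation is at least $I(\mathcal J)-1$ for every $\lambda\in[1,2]$. This proves the lemma. ∎

**Proof of (A.7).** Let $b=t_0+s/2$, $t_1=t_0+s$ and $t_2=t_0+2s$. Put
$$\Delta=\ell(t_2)-\ell(b),\qquad a=2\Delta+1,\qquad\beta=8a/s.$$
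Define
$$f(y)=e^{-\beta(T(y)-b)_+},\qquad f_r(y)=\mathbb E f(y+\sqrt{1-r}\,g),\qquad v_r=-\nabla\log f_r(Y_r).$$
Almost everywhere, $-\nabla f/f$ equals $0$ or one of the vectors $\beta u_j$. So $v_r\in\mathcal C$ and $|v_r|\le\beta$.

Itô's formula gives $f(Y_1)=f_0(0)\exp(-N-\mathcal E/2)$, and $f_0(0)\ge1-p(b)$. Substituting $N=\int\langle v,dB\rangle-\lambda\mathcal E$, we obtain for $\lambda\ge1$
$$\Xi:=\frac\beta2\,(T(Y_1)-b)_++\frac{\mathcal E}8\le-\frac12\log(1-p(b))+\frac12\int_0^1\langle v_r,dB_r\rangle-\frac{\mathcal E}8.$$
The exponential of the last two terms has $\mathbb P_\lambda$-mean one. As $p(b)\le1/2$, it follows that $\mathbb E_\lambda e^\Xi\le(1-p(b))^{-1/2}\le1+p(b)$. Markov's inequality for the nonnegative variable $e^\Xi-1$ gives
$$\mathbb P_\lambda(\Xi>a)\le\frac{p(b)}{e^a-1}\le p(t_2)\,e^{-\Delta}\le\frac{p(t_2)}{1+\Delta}.$$

On $\{\Xi\le a\}$ we have $\mathcal E\le8a$ and $T(Y_1)\le b+s/4$. If in addition $T(g_\lambda)\ge t_1$ and $j$ attains this maximum, then
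$$\lambda\langle u_j,U\rangle\ge T(g_\lambda)-T(Y_1)\ge s/4.$$
For $\lambda\in[1,2]$, this proves (S.4) with $\kappa=64(1+8a)/s^2$.

It remains to bound $z'(t_1)$ and $h(t_1)$. Let $x=z(t_1)-z(b)$. Since $\eta(y)/y$ is decreasing and $z(b)\ge0$,
$$\Delta\ge\int_{z(b)}^{z(t_1)}\eta(y)\,dy\ge\tfrac12\,x\,\eta(z(t_1))\ge\tfrac12x^2.$$
Concavity gives $z'(t_1)\le2x/s$. Hence $z'(t_1)^2\le8\Delta/s^2\le\kappa$ and $h(t_1)\le4\Delta/s$. Lemma S.2 with $D=s$ now gives $I([t_1,t_2])\le C\sqrt{1+\Delta}$. ∎

**Proof of (A.8).** Let $t_2=2t_1$, $\theta=t_1/3$ and
$$v_r=\theta\,\frac{\sum_ku_k\,e^{\theta\langle u_k,Y_r\rangle}}{\sum_ke^{\theta\langle u_k,Y_r\rangle}}.$$
Then $v_r\in\mathcal C$ and $|v_r|\le\theta$. By Itô's formula, $\exp(N-\mathcal E/2)$ is the average over $k$ of $\exp(\theta\langle u_k,Y_1\rangle-\theta^2/2)$. For each $j$, therefore,
$$\theta\langle u_j,Y_1\rangle-\theta^2/2-(N-\mathcal E/2)\le L.\tag{S.6}$$

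Fix $j$, $t\in[t_1,t_2]$ and $\lambda\in[1,2]$. Put $\delta_r=\theta u_j-v_r$ and $\mathcal D_j=\int_0^1|\delta_r|^2dr$. Under the measure
$$d\mathbb Q=\exp(t\langle u_j,B_1\rangle-t^2/2)\,d\mathbb P_\lambda,$$
the process $W_r=B_r-rtu_j$ is a Brownian motion, and
$$dY_r=dW_r+\{(t-\lambda\theta)u_j+\lambda\delta_r\}\,dr.$$
Using $\theta^2-|v_r|^2=2\theta\langle\delta_r,u_j\rangle-|\delta_r|^2$, we can rewrite (S.6) as
$$\int_0^1\langle\delta_r,dW_r\rangle+\big(t-(1+\lambda)\theta\big)\int_0^1\langle\delta_r,u_j\rangle\,dr+\Big(\lambda+\frac12\Big)\mathcal D_j\le L.$$
The middle term is nonnegative, since $t\ge3\theta$ and $|v_r|\le\theta$. Thus
$$\mathcal D_j\le L-\int_0^1\langle\delta_r,dW_r\rangle-\mathcal D_j/2,$$
and so $\mathbb E_{\mathbb Q}e^{\mathcal D_j}\le n$. Changing back to $\mathbb P_\lambda$ and summing over $j$, we get for any $a>0$
$$\mathbb P_\lambda\big(\langle u_j,g_\lambda\rangle\ge t\text{ and }\mathcal D_j>a\text{ for some }j\big)\le n^2e^{-a}e^{-t^2/2}.\tag{S.7}$$
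We have $p(t)\ge\bar\Phi(t)\ge ce^{-t^2/2}/t_1$ and $1+\ell(t_2)\le Ct_1^2$, with $t_1\le2\sqrt n$. Hence (S.7) is at most the right-hand side of (S.4) if $a=C_2L$ for a large absolute constant $C_2$. We set $C_1=\max\{4,6\sqrt{C_2}\}$, so that $\sqrt a\le\theta/2$.

Suppose that $\mathcal D_j\le a$, and write $\omega=\langle u_j,U\rangle$. Then $\mathcal D_j=(\theta-\omega)^2+(\mathcal E-\omega^2)$, and both terms are nonnegative. It follows that $\omega\ge\theta/2$ and
$$\frac{1+\mathcal E}{\omega^2}\le1+\frac{4(1+a)}{\theta^2}.$$
By Lemma S.1(b) and (c),
$$z'(t_1)\le\frac{z(t_1)-z(t_1/2)}{t_1/2}\le1+\frac{8L}{t_1^2}.$$
So the assumptions of Lemma S.2 hold with $\kappa=1+CL/t_1^2$ and $D=t_1$. Lemma S.1 also gives $h(t_1)\le t_1+1/t_1$ and $h(t_2)\ge2t_1-L/t_1$. The terms of order $t_1$ cancel, leaving
$$\kappa D+h(t_1)-h(t_2)\le CL/t_1.$$
Lemma S.2 yields $I([t_1,2t_1])\le C\sqrt L$. ∎

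### S.2 Maxima with scale-dependent weights

Multiscale tests in the style of Dümbgen and Spokoiny (2001) use statistics of the form $\max_{j\in G_i}a_{ij}(X_j-b_{ij})$ with $a_{ij}>0$. Calibrate such a statistic by its exact distribution under $\mu=0$, and let $Q_i(x)$ be the upper $x$-quantile of that distribution. Put
$$\varrho_i=\frac{Q_i(q/m)-Q_i(1/2)}{Q_i(1/4)-Q_i(1/2)}.$$
Under (C1), with $m\ge2$ and $q\le1/2$, BH then satisfies
$$\mathrm{FDR}\le\frac{Cq}m\sum_{i:\,H_i\text{ true}}\sqrt{\log(m/q)\,\log(e\varrho_i)}.$$

To see this, note that $T$ is still a maximum of nonconstant affine functions with gradients in $\mathcal C$. Its tail $p$ is continuous, and $z$ is concave and strictly increasing. The reduction in Step 1, Lemma S.1(d), Lemma S.2 and the proofs of (A.5) and (A.7) use nothing more. In (S.3), the affine functions and their gradients take the place of $\langle u_j,\cdot\rangle$ and $u_j$.

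Apply (A.7) with $s=2^{-k}(t_+-t_0)$ for $1\le k\le K=\lceil\log_2\varrho_i\rceil$, and (A.5) to the remaining interval. The Cauchy–Schwarz inequality gives $I([t_0,t_+])\le C(1+K+\sqrt{K\log M})$. Combining this with the bound $1+\log M$ from (A.5) proves the claim.
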